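# Simultaneous Embeddings with Few Bends and Crossings: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati, Hoffmann, and Kusters proved that two planar graphs with a simultaneous embedding with fixed edges (SEFE) also have one with straight common edges, at most six bends per edge, and at most sixteen crossings per pair of edges. We give a short proof of this theorem. Tutte's theorem is used to surround the components of the common graph by convex polygons. The region between these polygons is then normalized by a projective map, and the remaining edges are drawn by an explicit formula. The same construction yields their bounds for two trees and for a planar graph and a tree.

## 1 Introduction

Consider two planar graphs $R$ and $B$. The vertices and edges that belong to both form the *common graph* $C$. All other vertices and edges are *exclusive*. We call the exclusive edges of $R$ *red* and those of $B$ *blue*. A *simultaneous embedding with fixed edges* (SEFE) consists of a plane drawing of $R$ and a plane drawing of $B$ that agree on $C$. Thus only a red and a blue edge may cross.

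Brass et al. [1] began the study of simultaneous drawings with straight edges. Such drawings may fail to exist even for two trees [7]. If a common edge may be drawn differently in the two graphs, then three bends per edge suffice [4], and in fact two do [3]. Jünger and Schulz [10] showed that a SEFE exists exactly when $R$ and $B$ have planar embeddings that agree on $C$. A recent preprint by Fink, Pfretzschner, and Rutter [5] tests this condition in polynomial time.

Once a SEFE exists, one can ask how simple its edges can be made. Grilli et al. [9] achieved nine bends per edge, and Chan et al. [2] achieved twenty-four crossings per pair of edges. Frati, Hoffmann, and Kusters [6] lowered these numbers to six and sixteen, in a single drawing. Their proof contracts the components of $C$, draws the contracted graphs, and expands the components again by continuity arguments. It proceeds face by face, in an induction with two cases that maintains star-shaped polygons. The component on the outside of a face needs a separate construction, in which a cactus is drawn around a parabola and reconnected to the rest.

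**Contribution.** We give a shorter proof of the three theorems of [6], with the same bounds. In each of them the common edges are straight.

1. Two trees have a SEFE with one bend per exclusive edge and at most four crossings per pair of edges.
2. A planar graph $R$ and a tree $B$ have a SEFE with at most six bends per red edge, one bend per blue edge, and at most eight crossings per pair.
3. (Main theorem.) Two planar graphs that have a SEFE have one with at most six bends per edge and at most sixteen crossings per pair.

Two observations make the proof short. First, a component of $C$ together with the boundary of a thin neighborhood of it can be viewed as a 3-connected graph. One application of Tutte's theorem draws the whole component and makes all these boundary curves convex. Second, after a projective map, the outer boundary of a convex region with holes can be treated exactly like a hole. We can therefore put all polygons in their final positions before drawing any edge between them. No expansion step, star-shaped polygon, or cactus drawing is needed.

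The other ingredients come from earlier work, and we prove them in the form we need. Taking $x$-coordinates from one graph and $y$-coordinates from the other goes back to [1, 4], and steep one-bend edges to Kaufmann and Wiese [11]. The closed curve around a spanning tree is due to Pach and Wenger [13]. From [6] we take the antennas, the way this curve visits each component at a prescribed place, the convex placement of its crossing points and of common trees, and the resulting count of bends and crossings. Curves that follow the boundary of a face appear in [2]. Matoušek et al. [12] untangle two systems of curves on a sphere with holes, which is a topological counterpart of our Lemma 1.

Section 2 contains preliminaries, and Section 3 the drawing lemma. Sections 4, 5, and 6 derive the three results, and Section 7 concludes. The main theorem does not depend on Sections 4 and 5.

## 2 Preliminaries

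Graphs are finite and simple, unless they are called multigraphs. As usual, we take the curves in a given drawing to be polygonal, with any number of bends, and in general position. In particular, no edge passes through a vertex other than its ends.

We add every exclusive vertex to the other graph as an isolated vertex, and we undo this at the end. This preserves the existence of a SEFE and turns a tree into a forest. Hence *we assume that all vertices are common*.

A *convex polygon* is always strictly convex. Two pairs in a linear order *interleave* if they can be written as $\{a,b\}$ and $\{c,d\}$ with $a<c<b<d$. This relation is unchanged if the order is reversed or cyclically shifted. We use two elementary facts.

- If two curves in a disk join boundary points and meet only at common ends, then their pairs of ends do not interleave along the boundary.
- Distinct chords of a strictly convex curve whose pairs of ends do not interleave meet only at common ends.

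The only drawing theorem we use is the following.

**Tutte's theorem** ([14]; see also [8]). *Let $H$ be a 3-connected plane graph whose outer cycle is redrawn as any convex polygon. This extends to a straight-line plane drawing of $H$ inside the polygon, in which every other facial cycle is a convex polygon with empty interior.*

A *room* is a closed region bounded by pairwise disjoint simple closed curves, called *rings*: an outer ring $Z_0$ and inner rings $Z_1,\dots,Z_k$, where $k\ge 0$. Each ring has at least three marked points, its *ports*. The room comes with red and blue *wires*. A wire is a simple curve that joins two distinct ports and otherwise lies in the interior of the room. We require that:

- wires of the same color meet only at common ends, and no two of them have the same pair of ends; and
- $Z_0$ has four consecutive *unused* ports, that is, ports at which no wire ends.

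A color is *acyclic* if the multigraph with a vertex for each ring and an edge for each wire of that color is a forest. When we draw a ring as a polygon, the vertices of the polygon are the ports, in their cyclic order.

## 3 One Room

In this section we prove the lemma on which all three theorems rest.

**Lemma 1.** *Let the outer ring of a room be redrawn as any convex polygon $\Pi$. The inner rings can be redrawn as convex polygons that bound disjoint regions in the interior of $\Pi$, and the wires can be redrawn between the same ports, so that:*

1. *apart from its ends, every wire lies in the interior of the new room, and wires of the same color meet only at common ends;*
2. *every wire has at most four bends, and it has one bend if its color is acyclic; and*
3. *a red and a blue wire share at most sixteen points, at most eight if one color is acyclic, and at most four if both are.*

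The proof has four steps. In Step 1 we compute a linear order for each color. In Step 2 we send a side of $\Pi$ to infinity. In Step 3 we use the two orders as coordinates, and in Step 4 we draw the wires.

**Step 1: Orders.** Orient every ring so that the room is on its left. Call the ports of $Z_0$, in this direction, $q,p_1,\dots,p_m,q'$, where $p_m,q',q,p_1$ are four consecutive unused ports. On each ring $Z_i$ choose a point $z_i$ that is not a port, with $z_0$ between $q'$ and $q$. Let $L_i$ list the ports of $Z_i$ in order, starting from $z_i$. We omit $q$ and $q'$ from $L_0$.

**Lemma 2.** *There is a sequence that starts with $Z_0$ and consists of all the rings and some additional elements, called stations, with the following properties. Replace each $Z_i$ by $L_i$ to obtain a linear order of ports and stations. Then every red wire $uv$ is represented either*

- *by one upper pair $\{u,v\}$, or*
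- *by two upper pairs $\{u,c\},\{d,v\}$ and one lower pair $\{c,d\}$, where $c$ and $d$ are two stations that belong to this wire only.*

*No two upper pairs interleave, and no two lower pairs interleave. If red is acyclic, then there are no stations.*

*Proof.* We work on the sphere. Let $D_i$ be the closed disk bounded by $Z_i$ on the side away from the room. Select a maximal set of red wires that forms a forest on these disks. If red is acyclic, all red wires are selected.

As long as the union of the disks and all red wires is disconnected, some region of its complement borders two of its components. Join these through that region by an auxiliary curve, which ends on rings and avoids the points $z_i$, and add the curve to the union.

The selected wires and the auxiliary curves now connect the disks into a tree. A thin neighborhood $W$ of this tree of disks is itself a disk. It contains the selected wires and meets every other red wire in two end pieces.

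For each $i$, remove $D_i$ from $W$, together with a narrow channel from $\partial W$ to $z_i$ that avoids the red wires and the auxiliary curves. Each removal only makes a dent in the boundary, so the closure $U$ of what remains is a disk. Its boundary follows all of $Z_i$, except for a small gap at $z_i$. Traverse $\partial U$ with $U$ on the left, starting at the beginning of its passage along $Z_0$. We meet the ports of each list $L_i$ consecutively and in order.

Every unselected red wire crosses $\partial U$ twice, and these crossings are its stations. The pieces of red wires in $U$ give the upper pairs. The pieces in the complementary disk give the lower pairs. In each of the two disks the pieces meet only at common ends, so their pairs do not interleave. ∎

We call the result the *red sequence* and the *red order*. For the blue wires we apply the same lemma with the same lists. We then reverse the order and shift it cyclically so that $Z_0$ comes first again. In this *blue order*, every list $L_i$ appears reversed.

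**Step 2: Projective map.** Let $\ell_0,\ell_1,\ell_2$ be affine functions that are positive in the interior of $\Pi$ and vanish on the sides $q'q$, $qp_1$, and $p_mq'$, respectively. Only $\ell_2$ is nonzero at $q$, and only $\ell_1$ is nonzero at $q'$. Hence the three functions are linearly independent, and
$$\varphi=(\ell_1/\ell_0,\ \ell_2/\ell_0)$$
is a projective transformation. Scale $\ell_1$ and $\ell_2$ so that $\varphi(p_1)=(0,1)$ and $\varphi(p_m)=(1,0)$.

Let $Q$ be the image of the closed region bounded by $\Pi$, without the side $q'q$. Since $\ell_0>0$ on this set, $\varphi$ is a homeomorphism from it onto $Q$ that preserves segments and convex polygons in both directions. It therefore suffices to draw in $Q$. We write $p_i$ for $\varphi(p_i)$.

The set $Q$ is convex. It is bounded by the vertical ray above $p_1=(0,1)$, the path $p_1,\dots,p_m$, and the horizontal ray to the right of $p_m=(1,0)$. By strict convexity, $x$ strictly increases and $y$ strictly decreases along the path. Thus $Q$ is the part of the first quadrant on or above this path or to its right.

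Fix $\eta\in(0,1)$ smaller than both coordinates of each of $p_2,\dots,p_{m-1}$.

**Step 3: Placement.** In each of the two sequences, number the elements after $Z_0$ by $2,4,6,\dots$

- If an inner ring has red number $i$ and blue number $j$, put its ports on the quarter circle $\{(i+\cos\theta,\ j+\sin\theta):0<\theta<\pi/2\}$, from left to right in the order of its list. Draw the ring as the convex polygon on these points.
- Put the red station with number $i$ at $(i,\ \eta(1-1/i))$.
- Put the blue station with number $j$ at $(\eta(1-1/j),\ j)$.

The polygons lie in disjoint unit squares in the interior of $Q$. Along every list $L_i$, including $L_0$, the $x$-coordinates increase and the $y$-coordinates decrease. Consequently, *the red order is the order by $x$-coordinate, and the blue order is the order by $y$-coordinate*. Since $p_1$ and $p_m$ are unused, both coordinates of every end of a wire exceed $\eta$.

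**Step 4: Wires.** We describe the red wires. The blue wires are drawn in the same way, with $x$ and $y$ exchanged.

Join the ports and red stations by segments, from left to right. The result is the graph of a piecewise linear function $s$. This graph lies in $Q$, by convexity. It contains the upper boundary of each inner polygon, so the polygons lie on or below it. Fix $K\ge1$ such that all slopes of $s$ lie in $[-K,K]$.

Draw every lower pair as a segment, which we call a *chord*. Draw every upper pair, with $x$-coordinates $a<b$, as a *tent*: the graph of
$$t_{ab}(x)=\min\{\,s(a)+K_{ab}(x-a),\ \ s(b)+K_{ab}(b-x)\,\},\qquad a\le x\le b,$$
where $K_{ab}=K+b-a$. A wire becomes either one tent, or a tent, a chord, and a tent.

*Proof of Lemma 1.* Since $K_{ab}>K$, we have $t_{ab}=s$ at $a$ and $b$, and $t_{ab}>s$ in between. So a tent joins the correct points and has one bend. Apart from its ends, it lies in the interior of $Q$ and misses the inner polygons.

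Consider two red tents. Their pairs do not interleave, so their intervals either have disjoint interiors or are nested. In the first case the tents can share only an end. In the second case, let $[c,d]\subsetneq[a,b]$. Then $K_{ab}>K_{cd}$, and for $c<x<d$ we get
$$s(a)+K_{ab}(x-a)\ \ge\ s(c)+K_{ab}(x-c)\ >\ s(c)+K_{cd}(x-c)\ \ge\ t_{cd}(x).$$
The symmetric inequality holds for the descending side. Hence $t_{ab}>t_{cd}$ on $(c,d)$. The ends of the inner tent lie on the graph of $s$, so again the tents share only common ends.

The red stations lie on the strictly concave curve $y=\eta(1-1/x)$, so the red chords are pairwise disjoint. They lie in the strip $x\ge2$, $0<y<\eta$, which is in the interior of $Q$ and misses the inner polygons. A chord passes strictly below every port and red station whose $x$-coordinate is between those of its ends. It therefore lies on or below the graph of $s$, and it meets a red tent only at a station that is an end of both. This proves (1).

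A wire consists of two or five segments, and of two if its color is acyclic. This proves (2).

Every blue tent or chord is $y$-monotone, and its ends satisfy $y>\eta$. So no blue wire meets a red chord. By symmetry, no red wire meets a blue chord. The segments of red tents are steeper than the diagonals and those of blue tents are flatter, so a red and a blue tent share at most four points. A wire has at most two tents, and only one if its color is acyclic. This proves (3). ∎

## 4 Two Trees

If one of the graphs is a forest, then so is $C$, and a single room is enough. We build it in two steps.

**Step 1: Rings.** Take a plane drawing of $C$. Around each component $S$, draw a ring that follows $S$ closely and touches each vertex of $S$ exactly once. These vertices are its ports, and we add unused ports if there are fewer than three. The edges of $S$ lie inside the ring, so their pairs of ends do not interleave. Hence, whenever the ring is drawn as a convex polygon, the edges of $S$ can be drawn without crossings as sides and diagonals. Surround everything by an outer ring with four unused ports.

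**Step 2: Wires.** Suppose that $B$ is a forest. Contracting the components of $C$ in $B$ leaves a forest, so the blue edges form a forest on the rings. Draw them as wires, one at a time. Each new wire joins two different components of the union of the rings and the earlier blue wires, so it does not disconnect the interior of the room. All ports thus remain accessible, and no two blue wires need to cross. The color blue is acyclic.

**Theorem 1.** *Any two trees have a SEFE in which the common edges are straight, each exclusive edge has one bend, and any two exclusive edges cross at most four times.*

*Proof.* Perform Step 1, and perform Step 2 independently for each color. Apply Lemma 1 with $\Pi$ a square. Draw the components of $C$ in their polygons and erase the rings. ∎

## 5 A Planar Graph and a Tree

Now the red wires come from a plane drawing of $R$. Subdivide each red edge twice. Call its two end pieces *antennas*, and treat them temporarily as common edges.

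**Theorem 2.** *A planar graph $R$ and a tree $B$ have a SEFE in which the common edges are straight, each red edge has at most six bends, each blue edge has one bend, and any two exclusive edges cross at most eight times.*

*Proof.* The graph $C$ with its antennas is still a forest. Perform Step 1 of Section 4 on this forest, within the drawing of $R$. The tip of an antenna is a leaf, so the ring can pass through it and leave the middle piece of the red edge outside. These middle pieces are the red wires. Add the blue wires by Step 2 of Section 4.

Apply Lemma 1 with $\Pi$ a square, draw the common edges and antennas in their polygons, and erase the rings. A red edge consists of a wire and two straight, uncrossed antennas, so it has at most $4+2$ bends. The other bounds hold because blue is acyclic. ∎

## 6 Two Planar Graphs

Let a SEFE of $R$ and $B$ be given. In Step 1 we cut it into rooms and neighborhoods of the components of $C$. In Step 2 we show that each neighborhood carries a 3-connected graph. In Step 3 we draw the pieces from the outside inwards.

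**Step 1: Rings.** Let $N$ be a closed neighborhood of $C$, made of small disks around the vertices and narrow strips along the common edges. Choose it so thin that it contains no crossing and meets each exclusive edge in just two end pieces, the *antennas* of that edge.

The boundary of $N$ consists of disjoint simple closed curves, which are our rings. There is one ring for each component $S$ of $C$ and each face of $S$, where $S$ is considered on its own. The tips of the antennas are ports, and the middle pieces of the exclusive edges are wires.

A *corner* is an angle between consecutive common edges at a vertex. A vertex of degree at most one in $C$ has a single corner. In every corner, add four consecutive dummy antennas that lead within $N$ to new, unused ports. Finally, surround the whole drawing by one more ring $Z^*$ with four unused ports.

Every ring now has four consecutive unused ports. The rings cut the disk bounded by $Z^*$ into the components of $N$ and into rooms, and every wire lies in one room.

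**Step 2: Components.** For a component $S$ of $C$, let $H_S$ be the plane graph formed by $S$, its antennas, and its rings, with the ports as additional vertices. This graph is simple, and each of its rings bounds a face. The ring in the outer face of $S$ is the outer cycle of $H_S$.

**Lemma 3.** *The graph $H_S$ is 3-connected.*

*Proof.* The graph has at least five vertices. Delete any two vertices $u$ and $v$. If both are ports, then $S$ is intact and every remaining port is adjacent to $S$, so the rest is connected.

Otherwise at most one port is deleted. Then every ring stays connected, and every remaining vertex of $S$ keeps an antenna to the ring of each face incident to it. It remains to connect the rings to each other. Every edge of $S$ other than $uv$ has a remaining end, which connects the rings of the faces on its two sides. A single edge does not separate the plane, so we can pass from any face of $S$ to any other by crossing only edges other than $uv$. Hence all rings are connected to each other. ∎

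**Step 3: Drawing.** Draw $Z^*$ as a square. Then repeat the following. Take a ring that has been drawn as a convex polygon whose interior is still empty, and consider the piece immediately inside it in the given SEFE.

- If this piece is a room, draw its inner rings and its wires by Lemma 1.
- If it is the neighborhood of a component $S$, draw $H_S$ by Lemma 3 and Tutte's theorem.

In both cases the new rings are convex polygons with disjoint, empty interiors. So the process continues until every piece has been drawn.

**Theorem 3.** *If two planar graphs $R$ and $B$ have a SEFE, then they have a SEFE in which the common edges are straight, each edge has at most six bends, and any two exclusive edges cross at most sixteen times.*

*Proof.* Perform Steps 1–3, and erase the rings and the dummy antennas. Each piece was drawn inside an empty polygon, so different pieces meet only along rings. Common edges and antennas belong to the graphs $H_S$, hence they are straight and uncrossed. The only crossings are between a red and a blue wire of the same room, so the drawing is a SEFE.

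Each exclusive edge consists of an antenna, a wire, and another antenna. By Lemma 1, it has at most $4+2=6$ bends, and it crosses any other exclusive edge at most sixteen times. ∎

## 7 Conclusions

We derived the three theorems of [6] from one lemma about a convex region with holes, together with Tutte's theorem in the general case. The bounds themselves are unchanged. One bend is optimal for two trees [7], but we do not know whether six bends and sixteen crossings are ever needed for two planar graphs. By Section 6, any improvement of the general bounds in Lemma 1 carries over to Theorem 3, at the cost of two additional bends. Our construction gives no useful bound on the area, so it does not answer the question of [6] whether the same bounds can be achieved in polynomial area.
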